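\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem*{thmmain}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\inte}{\operatorname{\mathsf{int}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\V}{\mathsf V}
\newcommand{\E}{\mathsf E}
\newcommand{\hyp}{\mathsf H^2}
\newcommand{\chyp}{\overline{\mathsf H}{}^2}
\newcommand{\h}{\mathfrak h}
\newcommand{\CH}{\mathcal H}
\newcommand{\Q}{\mathscr Q}
\newcommand{\vu}{\mathsf u}
\newcommand{\vv}{\mathsf v}
\newcommand{\vw}{\mathsf w}
\newcommand{\vn}{\mathsf n}
\newcommand{\vd}{\mathsf d}
\newcommand{\Ta}{\mathsf{Tame}}
\newcommand{\Prop}{\mathsf{Proper}}
\newcommand{\Dd}{\mathsf{FourSided}}
\newcommand{\HH}{H^1(\Gamma_0,\V)}
\newcommand{\PGL}{\mathsf{PGL}(2,\R)}

\begin{document}

\title[Affine deformations of the two-holed cross-surface]
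{A short proof of tameness for affine deformations of the two-holed cross-surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charette, Drumm and Goldman proved that a Margulis spacetime whose
hyperbolic surface is a two-holed cross-surface has a fundamental
polyhedron bounded by crooked planes, and is a handlebody of genus two.
We give a short, self-contained proof, with cusps allowed. The four
Margulis invariants which govern properness are the row sums and column
sums of a $2\times2$ matrix. When they are positive the matrix can be
chosen positive, and its entries locate four disjoint crooked planes.
The resulting polyhedron tiles Minkowski space because three distinct
null directions are linearly independent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quotient $M$ of Minkowski $3$-space $\E$ by a nonabelian free group
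of isometries acting properly is called a \emph{Margulis spacetime}. The
linear parts of these isometries form a discrete group
$\Gamma_0\subset\mathsf{SO}(2,1)$, and $M$ is called a \emph{proper
affine deformation} of the hyperbolic surface $S=\hyp/\Gamma_0$. It is
\emph{tame} if it has a fundamental polyhedron whose faces are finitely
many disjoint crooked planes in the sense of Drumm~\cite{Drumm}.

Here $S$ will be a \emph{two-holed cross-surface}: a projective plane
with two discs removed, carrying any complete hyperbolic metric. Each
end may be a funnel or a cusp. The group $\Gamma_0$ is freely generated
by glide-reflections $X,Y$, which represent the two one-sided simple
curves, and the ends are represented by
\[
A=XY,\qquad B=Y^{-1}X .
\]

Tameness in this case is due to Charette, Drumm and Goldman~\cite{CDG}.
They compute with coordinates on Fricke space, realize four extreme rays
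by degenerate triples of crooked planes, perturb the triples, and
separate the faces which still touch. Their argument invokes the
disjointness criterion and the Kissing Lemma of~\cite{CDG3}, Drumm's
tiling theorem~\cite{Drumm,CG}, and the Opposite Sign
Lemma~\cite{Margulis,CD}. Later, Danciger, Gu\'eritaud and
Kassel~\cite{DGK} proved tameness for all convex cocompact surfaces, by
parametrizing proper deformations with the arc complex. That theorem
excludes cusps, although an extension has been announced
(see~\cite{Choi}). The handlebody conclusion for general surfaces with
cusps is due to Choi, Drumm and Goldman~\cite{ChDG}.

Up to translation, affine deformations of $S$ form a $3$-dimensional
vector space $\HH$. Following~\cite{CDG}, write $\Prop$ and $\Ta$ for the
sets of proper and of tame classes. Write $\Dd$ for the set on which the
Margulis invariants $\mu_X,\mu_Y,\mu_A,\mu_B$ are nonzero and share one
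sign.

\begin{thmmain}[Charette--Drumm--Goldman]
For any complete hyperbolic two-holed cross-surface $S$,
\[
\Ta=\Prop=\Dd,
\]
and this set is the union of two opposite open four-sided cones. Each
proper affine deformation of $S$ has a fundamental polyhedron bounded by
four disjoint crooked planes, and its quotient is an open orientable
handlebody of genus two.
\end{thmmain}

Two observations shorten the proof. The first is to use an ideal
quadrilateral whose \emph{opposite} sides are paired, by $X$ and $Y$. The
four ways of pushing its sides along null vectors then form a $2\times2$
matrix, whose row and column sums are the four Margulis invariants,
suitably scaled. One formula, \eqref{eq:formula} below, produces disjoint
crooked planes for every class in the positive cone. This removes the
Fricke coordinates, the perturbation and the Kissing Lemma. The second is
that two sides of an ideal quadrilateral have at least three endpoints,
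so their null vectors span $\V$. This gives a linear estimate
(Lemma~\ref{lem:escape}) which replaces Drumm's tiling theorem and treats
funnels and cusps alike.

Several ideas are borrowed. Differentiating the trace identity, and
realizing the extreme rays by null vectors, come from~\cite{CDG}.
Separating crooked planes by translations in their stem quadrants is
Drumm's construction~\cite{Drumm,BCDG}. Describing crooked planes by
fixed points of Killing fields, and adding up the translations met along
a geodesic, come from~\cite{DGK}. Every fact we need about affine actions
and crooked planes is proved here, including the Opposite Sign Lemma. We
assume only elementary hyperbolic geometry and topology, and Alexander's
theorem that a polyhedral $2$-sphere in $\R^3$ bounds a
$3$-ball~\cite{Alexander}.

\section{The hyperbolic surface}

This section extracts from $S$ four halfplanes and one trace identity.

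Regard the closed hyperbolic plane $\chyp=\hyp\cup\partial\hyp$ as
$\mathbb C\cup\{\infty\}$ modulo complex conjugation. Its isometry group
$\PGL$ then acts by linear fractional maps. An isometry and a matrix
representing it get the same name. Traceless matrices represent
involutions, so $\tr W\ne0$ for all $W\in\Gamma_0$. \emph{Halfplanes} are
closed in $\chyp$, and $\h^c$ is the halfplane opposite to $\h$. The
\emph{standard} halfplane is $\h_0=\{\re\zeta\ge0\}\cup\{\infty\}$.

\subsection{An ideal quadrilateral}

Topologically, $S$ is a square without its corners, with boundary glued by
the antipodal map. The sides give two disjoint arcs in $S$. Straighten
them to disjoint geodesic arcs in the convex core, each end of which meets
the boundary orthogonally or runs out a cusp. Cutting along them yields a
convex polygon in $\hyp$. Its two side pairings reverse orientation, and
they are the generators $X,Y$.

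The corners of the square correspond, in cyclic order, to
$c_1,c_2,c_3,c_4$, each a parabolic fixed point or a boundary line of the
universal cover of the core. Their closures in $\chyp$ are disjoint,
because $\Gamma_0$ is discrete. The antipodal gluing reads
\[
Y(c_1)=c_3,\quad Y(c_2)=c_4,\qquad X(c_3)=c_1,\quad X(c_2)=c_4 .
\]
Thus $A$ preserves $c_1$ and $B$ preserves $c_2$. Having infinite order,
they fix the ideal points of $c_1$ and $c_2$ respectively. Pick ideal
points $a$ of $c_1$ and $b$ of $c_2$, and put $a'=Y(a)$, $b'=Y(b)$. Then
$a,b,a',b'$ are distinct and cyclically ordered, and
\begin{equation}\label{eq:vertices}
Y(a)=a',\quad Y(b)=b',\qquad X(a')=a,\quad X(b)=b'.
\end{equation}

Let $\h_{Y^{-1}},\h_{X^{-1}},\h_Y,\h_X$ be the halfplanes outside the
sides $ab$, $ba'$, $a'b'$, $b'a$ of this ideal quadrilateral. Adjacent
ones share a single ideal point, and opposite ones are disjoint. Call
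$X^{\pm1},Y^{\pm1}$ the \emph{letters}. Since they reverse orientation,
\eqref{eq:vertices} gives
\begin{equation}\label{eq:schottky}
s(\h_{s^{-1}})=\h_s^c\qquad\text{for each letter }s.
\end{equation}

\subsection{The trace identity}

The Cayley--Hamilton theorem can be written
$Y/\tr Y+Y^{-1}/\tr Y^{-1}=I$. Multiplying by $X/\tr X$ and taking traces
gives
\begin{equation}\label{eq:trace}
\theta_A+\theta_B=1,\quad\text{where}\quad
\theta_A=\frac{\tr A}{\tr X\,\tr Y},\quad
\theta_B=\frac{\tr B}{\tr X\,\tr Y^{-1}} .
\end{equation}
Neither number depends on how the matrices $X,Y$ are scaled, and both are
positive. Indeed, by \eqref{eq:schottky}, $X$ and $Y$ both map the ideal
arc of $\h_X\cup\h_Y$ into itself. Once this arc is moved to
$[0,\infty]$, they are represented by nonnegative matrices, so
$\theta_A>0$. The same argument for $X$ and $Y^{-1}$ gives $\theta_B>0$.

\section{Cocycles and their invariants}

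We first show that $\Prop\subset\Dd$, and then find a good cocycle in
each positive class of $\Dd$.

\subsection{Minkowski space and null vectors}

Let $\V$ be the space of real matrices
\[
p=\begin{bmatrix}z&x\\y&-z\end{bmatrix},
\qquad\text{with}\qquad p\cdot q=\tfrac12\tr(pq).
\]
The action $W(p)=WpW^{-1}$ identifies $\PGL$ with $\mathsf{SO}(2,1)$.
Choosing an origin identifies $\E$ with $\V$.

The \emph{inward vectors} of $\h_0$ at its endpoints $\infty$ and $0$ are
the positive multiples of the null vectors
\[
\vn_\infty=\begin{bmatrix}0&1\\0&0\end{bmatrix}
\qquad\text{and}\qquad
\vn_0=\begin{bmatrix}0&0\\1&0\end{bmatrix}
\]
respectively. The stabilizer of $\h_0$ respects this definition, so
isometries transport it to every halfplane $\h$. The inward vectors of
$\h^c$ are the negatives of those of $\h$. The \emph{stem quadrant}
$\Q(\h)$ consists of the sums of two inward vectors of $\h$, one at each
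endpoint.

\subsection{The Margulis invariant}

An affine deformation has the form $\rho(W)p=W(p)+\vu(W)$, where $\vu$ is
a \emph{cocycle}:
\[
\vu(WW')=\vu(W)+W(\vu(W')).
\]
The values $\vu(X),\vu(Y)$ are arbitrary. Moving the origin changes $\vu$
by a coboundary $W\mapsto p-W(p)$. No nonzero vector is fixed by both $X$
and $Y$, since they do not commute. Hence $\dim\HH=6-3=3$.

Given $\vu$, deform the generators to $X_t=e^{t\vu(X)}X$ and
$Y_t=e^{t\vu(Y)}Y$. Each word $W$ becomes a path $W_t$ with constant
determinant and initial velocity $\vu(W)W$. Define
\[
\mu_W(\vu)=\frac{\tr\big(\vu(W)W\big)}{\tr W}
=\frac{d}{dt}\Big|_{t=0}\log|\tr W_t| .
\]
This is a linear functional on $\HH$, unchanged when $W$ is inverted or
conjugated in $\Gamma_0$. It equals $\vu(W)\cdot W^0$, where
$W^0=2W/\tr W-I$. For $W\ne1$ the vector $W^0$ spans the fixed line of
$W$ in $\V$. Up to a positive factor, and with $\V$ suitably oriented,
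$\mu_W$ is the invariant of~\cite{Margulis,CD}. Its interpretation as a
derivative is due to Goldman and Margulis~\cite{GM}.

Identity \eqref{eq:trace} holds for $X_t,Y_t$, and the logarithmic
derivative of $\theta_L$ is $\mu_L-\mu_X-\mu_Y$ for $L=A,B$. Therefore
\begin{equation}\label{eq:relation}
\mu_X+\mu_Y=\theta_A\mu_A+\theta_B\mu_B .
\end{equation}

The next statement is the case we need of the Opposite Sign Lemma of
Margulis~\cite{Margulis}, which Charette and Drumm~\cite{CD} extended to
parabolics. The argument with two invariant planes is the classical one;
compare~\cite{Abels}.

\begin{lemma}\label{lem:sign}
$\Prop\subset\Dd$.
\end{lemma}

\begin{proof}
Let $\rho$ be proper. If $W\ne1$ and $\mu_W=0$, then $\vu(W)$ lies in
$(W^0)^\perp$, which is the image of $p\mapsto p-W(p)$. Then $\rho(W)$
fixes a point, which is impossible. So no invariant vanishes.

Suppose that $G,G'\in\Gamma_0$ are transvections or glide-reflections with
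$\mu_G>0>\mu_{G'}$. After inverting $G'$ if necessary, their attracting
points differ. Move these points to $\infty$ and $0$, so that
\[
G=\begin{bmatrix}\lambda&*\\0&1\end{bmatrix},\qquad
G'=\begin{bmatrix}1&0\\ {*}&\lambda'\end{bmatrix},\qquad
|\lambda|,|\lambda'|>1 .
\]
Then $\rho(G)$ acts on the coordinate $y$ by an affine contraction, and
$\rho(G')$ does so on $x$. Move the origin so that they preserve the
planes $y=0$ and $x=0$ respectively. On these planes they add constants
$\alpha,\alpha'$ to $z$. Both constants are positive, since
\[
\mu_G=\alpha\,\frac{\lambda-1}{\lambda+1},\qquad
\mu_{G'}=-\alpha'\,\frac{\lambda'-1}{\lambda'+1}.
\]
On the plane $y=0$, moreover, $\rho(G)$ multiplies a suitable affine
function $x-kz-l$ by $\lambda$.

Let $p_r$ be the point $x=y=0$, $z=r$, and put
$m=\lfloor r/\alpha\rfloor$, $m'=\lfloor r/\alpha'\rfloor$. At
$\rho(G)^{-m}p_r$ we have $0\le z<\alpha$ and
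$x-kz-l=-(kr+l)\lambda^{-m}$. So this point stays bounded as
$r\to+\infty$, and likewise so does $\rho(G')^{-m'}p_r$. By properness,
$G'^{-m'}G^m$ takes only finitely many values. Hence a positive power of
$G$ equals a positive power of $G'$, although their attracting points
differ. This contradiction shows that $\mu_W$ has the sign of $\mu_X$ for
every transvection or glide-reflection $W\in\Gamma_0$.

Finally let $P\in\{A,B\}$ be parabolic, scaled to have trace $2$, and put
$\tau_m(t)=\tr(P_t^mX_t)$. Then $\tau_m(0)=\tr X+\kappa m$, where
$\kappa=\tr\big((P-I)X\big)$. Here $\kappa\neq0$, because $X$ moves the
fixed point $a$ or $b$ of $P$. Differentiating
$\tau_{m+1}+\tau_{m-1}=\tr(P_t)\,\tau_m$ at $t=0$ gives
\[
\dot\tau_{m+1}-2\dot\tau_m+\dot\tau_{m-1}=2\mu_P(\tr X+\kappa m).
\]
Thus $\dot\tau_m\sim\mu_P\kappa m^3/3$ and
$\mu_{P^mX}\sim\mu_Pm^2/3$. As $P^mX$ is a glide-reflection, $\mu_P$ too
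has the sign of $\mu_X$.
\end{proof}

\subsection{Row sums and column sums}

\begin{lemma}\label{lem:matrix}
The map $(\mu_X,\mu_Y,\mu_A,\mu_B)$ is an isomorphism from $\HH$ onto the
hyperplane \eqref{eq:relation} in $\R^4$. A class on which all four
invariants are positive contains a cocycle $\vu$ such that
\begin{equation}\label{eq:positive}
\vu(X)\in\Q(\h_X),\qquad \vu(Y)\in\Q(\h_Y).
\end{equation}
\end{lemma}

\begin{proof}
Write $\{K,K'\}=\{X,Y\}$ and $\{L,L'\}=\{A,B\}$. By \eqref{eq:vertices},
one endpoint of $\h_K$ is fixed by $KK'$, a conjugate of $A$. The other
is fixed by $KK'^{-1}$, a conjugate of $B^{\pm1}$. Let $W$ be the one of
these two words which corresponds to $L'$, and let $\vn$ be an inward
vector of $\h_K$ at the corresponding endpoint. Define a cocycle by
\[
\vu_{KL}(K)=\vn,\qquad \vu_{KL}(K')=0 .
\]
Its invariants are as follows.
\begin{itemize}
\item Evidently $\mu_{K'}=0$.
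\item We have $\vu_{KL}(W)=\vn$, and $W$ preserves the kernel of the
nilpotent matrix $\vn$. So $\tr(\vn W)=0$, that is, $\mu_{L'}=0$.
\item By \eqref{eq:schottky}, $K$ maps the ideal arc of $\h_K$ into its
interior. In coordinates with $\h_K=\h_0$, we may therefore take $K$ to
have positive entries. So $\mu_K=\tr(\vn K)/\tr K>0$.
\end{itemize}
Scale $\vn$ so that $\mu_K=1$. Then $\theta_L\mu_L=1$ by
\eqref{eq:relation}.

For the cocycle $\sum t_{KL}\vu_{KL}$, it follows that $\mu_X,\mu_Y$ are
the row sums, and $\theta_A\mu_A,\theta_B\mu_B$ the column sums, of
\[
\begin{bmatrix}t_{XA}&t_{XB}\\t_{YA}&t_{YB}\end{bmatrix}.
\]
Any row and column sums with equal totals occur. Our map is therefore
onto the hyperplane, and it is injective since $\dim\HH=3$.

If $[\vv]$ has four positive invariants, take
\begin{equation}\label{eq:formula}
t_{KL}=\frac{\mu_K(\vv)\;\theta_L\mu_L(\vv)}{\mu_X(\vv)+\mu_Y(\vv)}>0 .
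\end{equation}
By \eqref{eq:relation}, $\vu=\sum t_{KL}\vu_{KL}$ has the same four
invariants as $\vv$, so $[\vu]=[\vv]$. It satisfies \eqref{eq:positive}
by construction.
\end{proof}

\section{Crooked polyhedra}

We now turn a cocycle satisfying \eqref{eq:positive} into a fundamental
polyhedron, identify the quotient, and deduce the Main Theorem.

The Appendix attaches to each nonzero $q\in\V$ a point $f(q)\in\chyp$,
and to each halfplane the closed crooked halfspace
$\CH(\h)=\{0\}\cup f^{-1}(\h)$. It also verifies the two elementary
lemmas about them which are used below.

\subsection{Four crooked halfspaces}

Fix $\vu$ satisfying \eqref{eq:positive}. Since
$\vu(s^{-1})=-s^{-1}(\vu(s))$, equation \eqref{eq:schottky} shows that
$\vu(s)\in\Q(\h_s)$ for all four letters $s$. Put
\[
p_s=\tfrac12\vu(s),\qquad \CH_s=p_s+\CH(\h_s),\qquad
\Delta=\E\setminus\bigcup_s\inte\CH_s .
\]
The four $\CH_s$ are pairwise disjoint by Lemma~\ref{lem:disjoint}. Also
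$\rho(s)p_{s^{-1}}=p_s$, so
\begin{equation}\label{eq:pairing}
\rho(s)\CH_{s^{-1}}=p_s+\CH(\h_s^c)=\E\setminus\inte\CH_s .
\end{equation}
For a reduced word $W=s_1\cdots s_N$ with $N\ge1$, write
$W_k=s_1\cdots s_k$ and $\CH_W=\rho(W_{N-1})\CH_{s_N}$. By
\eqref{eq:pairing}, $\CH_W=\rho(W)(\E\setminus\inte\CH_{s_N^{-1}})$, and
so
\begin{equation}\label{eq:pingpong}
\CH_W=\rho(W)\Delta\ \cup\bigcup_{s\ne s_N^{-1}}\CH_{Ws},
\qquad\text{with each }\CH_{Ws}\subset\inte\CH_W .
\end{equation}

\subsection{Tiling}

Fix a Euclidean norm on $\V$.

\begin{lemma}\label{lem:escape}
There is $\varepsilon>0$ such that $\|p\|\ge\varepsilon(N-1)$ whenever
$p\in\CH_W$ and $W$ is a reduced word of length $N$.
\end{lemma}

\begin{proof}
Write $\vu(s)=\vn_s+\vn_s'$, with inward vectors at the two endpoints of
$\h_s$, and define a seminorm on $\V$ by
\[
|\vw|_s=|\vn_s\cdot\vw|+|\vn'_s\cdot\vw| .
\]
If $s\ne s'$, then $\h_s$ and $\h_{s'}$ have at least three distinct
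endpoints between them. Three distinct null lines span $\V$, so
$|\cdot|_s+|\cdot|_{s'}$ is a norm. Unit spacelike vectors stay away from
$0$. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
|\vw|_s+|\vw|_{s'}\ge2\delta
\qquad\text{whenever } s\ne s' \text{ and } \vw\cdot\vw=1 .
\end{equation}

Put $\h_k=W_{k-1}(\h_{s_k})$ for $1\le k\le N$. These halfplanes decrease
with $k$, by \eqref{eq:schottky}. Put also
\[
\vd_k=W_{k-1}\big(\vu(s_k)\big)=-W_k\big(\vu(s_k^{-1})\big)\in\Q(\h_k).
\]
By the cocycle identity, each $p\in\CH_W$ has the form
\[
p=\tfrac12\vd_1+\tfrac12\sum_{k=1}^{N-1}(\vd_k+\vd_{k+1})+q,
\qquad q\in\CH(\h_N).
\]
Fix, independently of $W$, a point $o$ interior to the ideal
quadrilateral. Let $\vw$ be the unit vector of the geodesic from $o$
towards $f(q)\in\h_N$, or towards any point of $\h_N$ if $q=0$. By
Lemma~\ref{lem:ray}, $\vw$ pairs nonnegatively with $q$ and with every
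inward vector of every $\h_k$. Consequently
\[
(\vd_k+\vd_{k+1})\cdot\vw
=\big|W_k^{-1}(\vw)\big|_{s_k^{-1}}+\big|W_k^{-1}(\vw)\big|_{s_{k+1}}
\ge2\delta,
\]
by \eqref{eq:delta}, since $s_k^{-1}\ne s_{k+1}$. Summing gives
$p\cdot\vw\ge\delta(N-1)$. The unit vectors of the geodesics through $o$
form a compact set, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:tame}
If $\vu$ satisfies \eqref{eq:positive}, then $\rho$ is proper and $\Delta$
is a fundamental polyhedron. The quotient $M$ is obtained from $\Delta$ by
gluing its four faces in pairs by $\rho(X)$ and $\rho(Y)$.
\end{thm}

\begin{proof}
By \eqref{eq:pingpong} and induction, $\E$ is covered by the translates
$\rho(W)\Delta$ with $W$ of length less than $N$, together with the
$\CH_W$ with $W$ of length $N$. These halfspaces contain all the other
translates of $\Delta$. By Lemma~\ref{lem:escape}, they miss any given
compact set once $N$ is large. So the translates of $\Delta$ form a
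locally finite cover of $\E$, and $\rho$ is proper. By \eqref{eq:pairing}
and \eqref{eq:pingpong}, $\Delta\cap\rho(W)\Delta$ is the face
$\partial\CH_W$ when $W$ is a letter, and is empty when $W$ is longer.
\end{proof}

\subsection{The handlebody}

\begin{lemma}\label{lem:handlebody}
The manifold $M$ of Theorem~\ref{thm:tame} is an open orientable
handlebody of genus two.
\end{lemma}

\begin{proof}
Take a cube $D=[-R,R]^3$ with the four vertices $p_s$ in its interior.
Each $\CH_s$ is a polyhedral cone over a disc, with apex $p_s$. So
$\partial(\Delta\cap D)$ arises from $\partial D$ by exchanging the four
disjoint discs $\CH_s\cap\partial D$ for the discs $\partial\CH_s\cap D$.
It is a polyhedral sphere, and $\Delta\cap D$ is a ball by Alexander's
theorem.

Choose a smooth map $c$ from $\E$ to the convex hull of the $p_s$, with
$c=p_s$ on $\CH_s$. The flow of the vector field $p-c(p)$ dilates each
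$\CH_s$ about $p_s$, and therefore preserves $\Delta$. Outside $\inte D$
it increases the sup norm at a rate bounded away from zero. So it
identifies $\Delta\setminus\inte D$ with
$(\Delta\cap\partial D)\times[0,\infty)$.

Adding $(\Delta\cap\partial D)\times\{\infty\}$ thus compactifies $\Delta$
to a closed ball. The faces become four disjoint closed discs in its
boundary, each gaining one point for every ray from its vertex. The face
pairings are affine and match vertices, so they extend to these discs.
Hence $M$ is the interior of a ball with two pairs of disjoint boundary
discs identified. It is orientable because
$\Gamma_0\subset\mathsf{SO}(2,1)$.
\end{proof}

\subsection{Proof of the Main Theorem}

We have $\Ta\subset\Prop\subset\Dd$ by Lemma~\ref{lem:sign}. By
Lemma~\ref{lem:matrix}, the positive half of $\Dd$ is the open cone with
the four edges $[\vu_{KL}]$, and each of its classes contains a cocycle
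satisfying \eqref{eq:positive}. Theorem~\ref{thm:tame} and
Lemma~\ref{lem:handlebody} give the polyhedron and the handlebody for
these classes. The map $p\mapsto-p$ conjugates the action defined by
$\vu$ to that defined by $-\vu$, and takes crooked planes to crooked
planes of the other handedness. This settles the negative half, so
$\Dd\subset\Ta$.\qed

\appendix
\section{Crooked halfspaces in coordinates}

For $p\ne0$ in $\V$, let $\lambda=\sqrt{z^2+xy}$ be an eigenvalue with
$\re\lambda\ge0$. Its eigenline defines a point
\[
f(p)=\frac{\lambda+z}{y}=\frac{x}{\lambda-z}\ \in\chyp,
\]
where an expression $0/0$ is to be ignored. This is the non-repelling
fixed point of the flow $e^{tp}$, as in~\cite{DGK}. The map $f$ is
$\PGL$-equivariant. The formula shows:
\begin{itemize}
\item if $z>0$, then $\re f(p)$ has the sign of $y$, except that
$f(p)=\infty$ when $y=0$;
\item if $z<0$, then $f(p)$ is finite, $\re f(p)$ has the sign of $x$, and
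$f(p)=0$ when $x=0$;
\item if $z=0$, then $f(p)\in i\R\cup\{\infty\}$ when $xy\le0$, and
otherwise $\re f(p)$ has the common sign of $x$ and $y$.
\end{itemize}
Setting $\CH(\h)=\{0\}\cup f^{-1}(\h)$, we get
\begin{equation}\label{eq:halfspace}
\CH(\h_0)=\{z\ge0,\ y\ge0\}\cup\{z\le0,\ x\ge0\},
\end{equation}
and $\CH(\h^c)=\V\setminus\inte\CH(\h)$. The boundary of $\CH(\h_0)$
consists of the \emph{stem} $\{z=0,\ xy\le0\}$ and the two \emph{wings}
$\{y=0,\ z\ge0\}$ and $\{x=0,\ z\le0\}$. Its images under isometries of
$\E$ are Drumm's \emph{crooked planes}.

\begin{lemma}\label{lem:disjoint}
If two halfplanes $\h,\h'$ are disjoint or meet in a single ideal point,
then $\Q(\h)+\CH(\h)$ and $\Q(\h')+\CH(\h')$ are disjoint.
\end{lemma}

\begin{proof}
By \eqref{eq:halfspace}, a point $p\in\Q(\h_0)+\CH(\h_0)$ has either
$z\ge0$ and $y>0$, or $z\le0$ and $x>0$. So $p\ne0$ and $f(p)\in\h_0$. If
$f(p)=\infty$, then $y=0$ and $z\ge0$. This forces $z=0$ and $x>0$, so $p$
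is an inward vector at $\infty$. The endpoint $0$ is symmetric.

A point in both sets would therefore be an inward vector of both $\h$ and
$\h'$ at a common endpoint. Normalize the halfplanes to $\re\zeta\ge0$ and
$\re\zeta\le-1$. Their inward vectors at $\infty$ are the positive
multiples of $\vn_\infty$ and of $-\vn_\infty$ respectively, so there is
no such point.
\end{proof}

The \emph{unit vector} of an oriented geodesic is the $\vw\in\V$ with
$\vw\cdot\vw=1$ whose flow $e^{t\vw}$ translates forward along it.

\begin{lemma}\label{lem:ray}
Let $\vw$ be the unit vector of the geodesic from a point
$o\in\hyp\setminus\h$ towards a point $\zeta\in\h$. Then
$\vn\cdot\vw\ge0$ for every inward vector $\vn$ of $\h$, and
$q\cdot\vw\ge0$ whenever $f(q)=\zeta$.
\end{lemma}

\begin{proof}
Take $\h=\h_0$. The attracting point of $e^{t\vw}$ lies in $[0,\infty]$
and the repelling point does not. For $t>0$, then, $e^{t\vw}$ maps
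$[0,\infty]$ into itself and has nonnegative entries. So the off-diagonal
entries of $\vw$, which are $2\vn_0\cdot\vw$ and $2\vn_\infty\cdot\vw$,
are nonnegative.

For the second claim, normalize instead so that
$\vw=\operatorname{diag}(1,-1)$. Then $q\cdot\vw$ is the coordinate $z$ of
$q$, and $f(q)=\zeta$ is a nonzero point of $i\R\cup\{\infty\}$. By the
list above, this excludes $z<0$.
\end{proof}

\end{document}
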